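# Almost Every Noisy Sensor Makes a POMDP Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The value of a POMDP with a reachability or parity objective cannot be approximated, and the value-1 problem is undecidable. We show that both obstructions are non-generic. Fix arbitrary dynamics and a sensor alphabet with at least as many symbols as there are states. For almost every sensor, the parity value is computable and the value-1 problem is decidable. The sensor may be arbitrarily noisy and need never reveal the state. This follows from a theorem about all POMDPs: one can always compute a number lying, up to ε, between the value of a POMDP and its value after an arbitrarily weak full-rank signal is added. We also show that exceptional sensors cannot be avoided.

## 1. Results

A POMDP $P$ has a set $S$ of $n\ge2$ states and finitely many actions $a$ and signals $z$. The rational number $M_{a,z}(s,s')$ is the probability that action $a$ in state $s$ leads to $s'$ and emits $z$. The controller sees only actions and signals.

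An initial belief and a parity objective are part of the input: states have priorities, and the least priority seen infinitely often must be even. Reachability is a special case. We write $\mathrm{val}(P)$ for the supremum of the winning probability.

### Previous work

Already for reachability, the value cannot be approximated [1], and it is undecidable whether it equals 1 [2]. The main positive results concern the following classes.

- **Revealing POMDPs**, where each visited state is announced *without error* with positive probability. Almost-sure parity is decidable [3]. Asadi, Chatterjee, Lurie and Saona [4] proved that parity value approximation and the value-1 problem are in EXPTIME, and asked for other decidable classes. Long-run averages are treated in [5].
- **Posterior-deterministic POMDPs**, where a state that is known stays known. The reachability value can be approximated [6]. For the subclass of multi-environment MDPs, so can the parity value [7].
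- **Models satisfying a Doeblin condition**, where the long-run average value can be approximated [8].

These results restrict the dynamics or require error-free signals. None covers an arbitrary MDP observed through the basic noisy sensor, which reports the true state with probability $1-t$ and a uniformly random state otherwise. For full-rank ("observable") sensors such as this one, Golowich, Moitra and Rohatgi [9] solved *finite-horizon* planning in quasipolynomial time.

### New results

Fix a finite set $Y$ with $|Y|\ge n$. A *sensor* is a stochastic $S\times Y$ matrix $O$. In $P[O]$ the controller receives, besides $z$, a symbol drawn from $O(s',\cdot)$. The POMDP $P$ is arbitrary and may have no useful signals of its own.

Let $\mathcal O$ be the open, full-measure set of strictly positive sensors of rank $n$. Let $U$ be the sensor with uniform rows.

**Theorem 1.** There are two algorithms that take $P$ and $O\in\mathcal O$ and never give a wrong answer. The sensor may be rational, or real and given by arbitrarily precise approximations.

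- **(a)** The first approximates $\mathrm{val}(P[O])$ to any requested precision. It halts whenever $O'\mapsto\mathrm{val}(P[O'])$ is continuous at $O$.
- **(b)** The second decides whether $\mathrm{val}(P[O])=1$. It halts whenever $O$ is not on the boundary of the set of sensors with value 1.

For every $P$, each ray issuing from $U$ contains at most countably many exceptions to (a) and at most one exception to (b). Both exceptional sets are Lebesgue-null and meagre.

So for every MDP with the basic noisy sensor, the first algorithm succeeds at all but countably many noise levels $t\in(0,1)$, and the second at all but at most one.

Write $P\prec P'$ if $P'$ is $P$ with an extra *hint* $y\sim Q_{a,z}(\cdot\mid s')$ at each step, subject to one condition. For every $(a,z)$, the rational distributions $Q_{a,z}(\cdot\mid s')$ must be linearly independent as $s'$ ranges over the nonzero columns of $M_{a,z}$. They may be arbitrarily close to one another.

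**Theorem 2.** There are always-halting algorithms that, given $P\prec P'$,

- **(a)** compute for any rational $\varepsilon>0$ a number $\hat v$ with $\mathrm{val}(P)-\varepsilon\le\hat v\le\mathrm{val}(P')$;
- **(b)** output a true statement among "$\mathrm{val}(P)<1$" and "$\mathrm{val}(P')=1$".

**Theorem 3.** No algorithm approximates the reachability value of $P[O]$ for all $P$ and all rational $O\in\mathcal O$.

These are decidability results. Our bounds are computable but enormous, and they do not replace the EXPTIME bounds of [4]. The case $|Y|<n$ remains open.

**Idea of the proof.** The core is Proposition 8: a function with a sufficiently small Bellman residual in $P'$ is, up to $\varepsilon$, an upper bound for $P$. From a strategy of $P$ that beats such a function, we extract one hidden trajectory ending in a profitable bet. Hints let the controller test for this trajectory, which suppresses competing trajectories at an exponential rate. That margin pays for shortening the trajectory to a computable length. A short profitable trajectory contradicts the small residual.

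## 2. Preliminaries

Fix $P\prec P'$. For a word $w$ of action–signal pairs, let $M_w$ be the product of its matrices. Let $\mathrm{Post}(B,w)$ be the set of states reachable from $B$ along $w$. Let $p_0\le1/2$ be a positive rational lower bound on the positive entries of the $M_{a,z}$. Randomized strategies are mixtures of pure ones, so pure strategies suffice for values.

**Estimators.** By linear independence, we can compute $D\ge1$ and functions $\mathrm{est}_{a,z,C}$ of the hint, with values in $[-D,D]$, such that
$$\mathbb E[\mathrm{est}_{a,z,C}(y)\mid a,z,s']=\mathbf 1_C(s')\qquad(C\subseteq S).\tag{1}$$
When actions do not depend on hints, the hints are independent given the actions, signals and states.

**Sinks.** A *sink* is a new absorbing state announced by its own signal. Redirecting probability to sinks, or adding actions that lead to sinks, preserves $\prec$.

**Garbling.** Let $G$ be a strictly positive stochastic matrix, and let $P''$ show $\tilde y\sim G(y,\cdot)$ instead of $y$. A controller in $P'$ can generate $\tilde y$ itself, so we may identify $P'$ with the model showing both. Given $\tilde y$ and $s'$, the law of $y$ is proportional to $Q_{a,z}(y\mid s')G(y,\tilde y)$. These laws are again linearly independent, so $P''\prec P'$. Taking $G$ invertible gives $P\prec P''\prec P'$.

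**Excessive functions.** Throughout, $V$ denotes a function of the form $V(x)=\sup_{\alpha\in\mathcal K}x\cdot\alpha$ on row vectors $x\ge0$, where $\emptyset\ne\mathcal K\subseteq[0,1]^S$. It is monotone, homogeneous, and 1-Lipschitz for the $\ell_1$-norm $|x|$. With $M'$ denoting the matrices of $P'$, put
$$\mathcal BV(x)=\max_a\sum_{z,y}V(xM'_{a,z,y}).$$
Call $V$ *$\xi$-excessive* if $\mathcal BV(x)\le V(x)+\xi|x|$ for all $x$. Call $\alpha\in[0,1]^S$ *$\tau$-admissible* if $x\cdot\alpha\le V(x)+\tau|x|$ for all $x$.

Suppose $V$ is $\xi$-excessive, and a strategy of $P'$ stops within $T$ steps and then chooses a $\tau$-admissible $\alpha$. By induction on $T$, from any belief $x$,
$$\mathbb E\,\alpha(\text{final state})\le V(x)+T\xi+\tau.\tag{2}$$

A *computable* constant depends only on $P$, $P'$ and the stated parameters, never on $V$ or on a strategy.

## 3. Shortening max-plus products

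In this section each letter $a$ carries a $d\times d$ matrix $A_a$ over $\mathbb R\cup\{-\infty\}$, with finite entries in $[-W,W]$, where $W\ge2$. Products are max-plus products. Let $\psi$ be a morphism from nonempty words to a semigroup with at most $H$ elements, such that $\psi(w)$ determines which entries of $A_w$ are finite. Constants may depend on $d,W,H$.

We use Simon's theorem [10]: every word has a factorization tree of height at most $9H$ whose leaves are letters, and in which the children of any node with more than two children all have the same idempotent image. The next lemma is a variant of the approximation technique of Colcombet and Daviaud [11].

**Lemma 4.** Given $\eta\in(0,1]$, one can compute $N$ such that every word $w$ has, for every real $\lambda>0$, a *$\lambda$-scaling*: a word $w'$ with $\psi(w')=\psi(w)$ and
$$A_{w'}\le\lambda A_w+E,\qquad \big||w'|-\lambda|w|\big|\le E,\qquad\text{where } E=\eta\lambda|w|+N\lceil\lambda\rceil .$$

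*Proof.* Add two isolated indices with loops of weights $+1$ and $-1$, and count them in $d$. The length estimate is then part of the matrix inequality.

We induct on the height of the tree, for all $\eta$ at once. A letter is its own scaling, with $N=2W$. If $K$ words have scalings with constant $N$, their concatenation has one with constant $KN$. There remains the case $w=u_1\cdots u_r$, where every $\psi(u_i)$ is the same idempotent $e$.

Let $K=\lceil1/\eta\rceil+1$. For some residue class modulo $K$, the factors $u_i$ with $i$ in that class have total length at most $\eta|w|$. Call them *spacers*, and call the maximal products of consecutive other factors *groups*. A group has fewer than $K$ factors, so groups have scalings with a computable constant $N'$.

Select the first group, the last group, and at most $1/\eta$ others, so that the groups between consecutive selected ones have total length at most $\eta|w|$. This cuts $w$ into $O(1/\eta)$ pieces. Each piece is a selected group or a *run*
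$$x=\text{spacer}\cdot g_1\cdot\text{spacer}\cdots g_k\cdot\text{spacer},\qquad k\ge0,\quad |x|\le2\eta|w|.$$
Replace each selected group by its $\lambda$-scaling. Runs are replaced as follows.

Write $i\to j$ if $A_w(i,j)$ is finite. This relation is transitive. Call $i,j$ equivalent if $i\to j\to i$. For a class $C$ and a word $g$ with image $e$, let $c_g(C)=\max_{i,j\in C}A_g(i,j)$. If $\mathrm{sp}(x)$ is the total length of the spacers in $x$, then
$$A_x(i,j)\ge\sum_hc_{g_h}(C)-W\,\mathrm{sp}(x)\qquad(i,j\in C).$$

The polytope of $t\in[0,\lceil\lambda\rceil]^k$ satisfying $\sum t_hc_{g_h}=\lambda\sum c_{g_h}$ is nonempty. At a vertex, at most $d$ coordinates differ from both $0$ and $\lceil\lambda\rceil$. Form $x'$ by starting with a word of image $e$ and length at most $H$. Then, for each $h$, append nothing if $t_h=0$, append $\lceil\lambda\rceil$ copies of $g_h$ if $t_h=\lceil\lambda\rceil$, and append a $t_h$-scaling of $g_h$ otherwise.

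A path from $C$ to $C$ lies in $C$ at every junction, and $\sum t_h|g_h|=\lambda\sum|g_h|$. So for equivalent $i,j$,
$$A_{x'}(i,j)\le\lambda A_x(i,j)+\lambda W\mathrm{sp}(x)+\eta\lambda|x|+(dN'+WH)\lceil\lambda\rceil .$$
This also bounds $|x'|$. For inequivalent $i\to j$, the error is at most
$$W(|x'|+\lambda|x|)=O_{d,W}\big(\eta\lambda|w|+(N'+H)\lceil\lambda\rceil\big).$$
A path through the pieces makes fewer than $d$ moves between inequivalent indices. The total error is therefore $O_{d,W}(\eta)\lambda|w|+N''\lceil\lambda\rceil$ with $N''$ computable. Rescale $\eta$. ∎

Now suppose there is an index $*$ with $A_a(*,*)=-2$ for all letters. Given a vector $f_0$ and a word $w=a_k\cdots a_1$, put $f_i=A_{a_i}f_{i-1}$. Define $f'_i$ likewise for a word $w'$, starting from the same $f_0$.

**Lemma 5.** There is a computable $I_0$ with the following property. Let $I\ge I_0$, and assume $f_i(*)\le-2i$ for all $i$.

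- **(a)** Suppose the finite entries of $f_0$ lie in $[-W_0,W_0]$. Then there is $w'$ with $\psi(w')=\psi(w)$, of length computably bounded in $I$ and $W_0$, such that $f'_i(*)=f_i(*)$ for $i\le I$ and $f'_i(*)\le-i$ for all $i$.
- **(b)** Suppose $f_0\in\{0,-\infty\}^d$ and $f_i(*)=-\infty$ for $i\le I$. Then for every $I'$ there is $w'$ with $\psi(w')=\psi(w)$ and $f'_i(*)\le-\max(i,I')$ for all $i$.

*Proof.* Take $\eta=1/100$, $N\ge1$ from Lemma 4, and $I_0\ge2N/\eta^2$. If $k\le I$, take $w'=w$.

Otherwise define checkpoints $t_0=I$ and $t_{h+1}=\min(k,\lceil(1+\eta)t_h\rceil)$. Say that a word $v$ *tracks* checkpoint $t$ at scale $y$ with error $E$ if
$$\psi(v)=\psi(a_t\cdots a_1),\qquad \big||v|-y\big|\le E,\qquad A_vf_0\le(y/t)f_t+E.$$
In (a), start with $v=a_I\cdots a_1$ and $y=I$. In (b), start with its $\lambda$-scaling for a large integer $\lambda$, and $y=\lambda I$. In both cases $v$ tracks $t_0$ with error at most $2\eta y$.

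The *shape* of $t$ consists of $\psi(a_t\cdots a_1)$ and the vector $f_t/t$ rounded down to multiples of $\eta^2$. Alternate two operations until checkpoint $k$ is tracked.

- *Jump* to the last checkpoint of the current shape. This keeps $v$ and $y$ and adds at most $\eta^2y$ to the error.
- *Advance* from $t_h$ to $t_{h+1}$ by prepending to $v$ a $(y/t_h)$-scaling of the factor between them. The scale becomes $y'=yt_{h+1}/t_h\le2y$. The error grows by at most $\eta(y'-y)+\eta^2y$.

Except possibly at the last advance, $y'-y\ge\eta y$. Summing, the error never exceeds $6\eta$ times the current scale.

Consider a position $i$ added in an advance from $y$ to $y'$. Then $i\ge y/2\ge y'/4$. The new word has length at most $(1+6\eta)y'$, and its final $*$-entry is at most $(-2+6\eta)y'$. The loop at $*$ therefore gives
$$f'_i(*)\le18\eta y'-2i\le-i.$$

In (a), the number of advances is at most the number of shapes, which is computably bounded. In (b), the initial word has the same image as $a_I\cdots a_1$, so $f'_i(*)=-\infty$ throughout it. Its length is at least $\lambda I/2$, which can be made larger than $I'$. ∎

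## 4. Levels

For nonempty $B\subseteq S$, let $v(B)$ be the minimum of $V$ over beliefs supported in $B$. Below we round $v$ to a function $\bar v$, whose values we call *levels*.

Put $\ell=2^{n^2}$, and fix a pure strategy $\sigma$ of $P$. A *node* is a pair $(h,s)$, where $h$ is a word consistent with $\sigma$ and $s$ is any state. Its level is
$$L(h,s)=\min_w\ \bar v(\mathrm{Post}(s,w)),$$
where $w$ ranges over the words of length $\ell$ that $\sigma$, continued after $h$, can produce from $s$.

**Lemma 6.** Given a computable positive rational function $\tau(\cdot)$, one can compute $\xi>0$ with the following property. For every $\xi$-excessive $V$ there are a rational $c\in(0,1]$ and a rounding $\bar v$ such that, with $\tau=\tau(c)$:

- **(L1)** Distinct levels differ by at least $c$. Also $v-\tau\le\bar v\le v$ and $\xi\le\tau$.
- **(L2)** Each nonempty $B$ supports a belief $x_B$ whose positive entries are at least $c$, with $V(x_B)\le\bar v(B)+\tau$.
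- **(L3)** For all $\sigma$ and $h$, the vector $L(h,\cdot)$ is $\tau$-admissible.

If $V$ is 0-excessive, these hold with $\xi=\tau=0$, $\bar v=v$ and some $c>0$.

*Proof.* Choose a minimizer for each $v(B)$. The entries of these minimizers and the differences $|v(B)-v(B')|$ form at most $R=n2^n+4^n$ numbers. Put $c_0=1$ and $c_{j+1}=\min(c_j,\tau(c_j))/(3n)$. For some $j\le R$, none of these numbers lies in $(c_{j+1},c_j)$. Take $c=c_j$.

Differing by at most $c_{j+1}$ is then an equivalence relation on the values of $v$. Round each value down to the minimum of its class. Obtain $x_B$ from the minimizer by deleting entries below $c$ and renormalizing. This gives (L1) and (L2), provided $\xi\le c_{R+1}$.

For (L3), excessivity implies $v(B)\ge\min_zv(\mathrm{Post}(B,(a,z)))-\xi$ for every action $a$, the minimum being over nonempty successors. Since $\xi<c$, the same holds for $\bar v$ without the error.

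Call a word $w$ *safe* if $\bar v(\mathrm{Post}(s,w))\ge L(h,s)$ for every $s$ for which this set is nonempty. By the last inequality, $\sigma$ continued after $h$ keeps the word safe for $\ell$ steps. Safety depends only on the zero pattern of $M_w$, so this is a safety game with at most $\ell$ positions. Hence some strategy keeps the word safe forever.

Play that strategy in $P'$, and let $w_t$ be the word after $t$ steps. For each $s$, the indicator that the current state lies in $\mathrm{Post}(s,w_t)$ is nondecreasing in $t$. It equals 1 when $s$ is the initial state.

Choose uniformly one of $k$ consecutive intervals of $k$ steps. With probability at least $1-n/k$, no indicator changes within it. Average the estimators (1) over this interval. By Chebyshev's inequality, all indicators at its end are identified correctly, except with total probability at most $n(1+4D^2)/k$.

Stop there. Among the $s$ with estimated indicator 1, pick one maximizing $L(h,s)$, and choose the 0-admissible vector $v(C)\mathbf 1_C$ with $C=\mathrm{Post}(s,w_t)$. If there is no such nonempty $C$, choose $0$. By (2),
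$$V(x)\ge x\cdot L(h,\cdot)-n(1+4D^2)/k-k^2\xi$$
for all beliefs $x$. Choose $k$, and then $\xi$, so that the error is at most $c_{R+1}$. In the exact case, do not round, and let $k\to\infty$. ∎

From now on, time is counted in *rounds* of $\ell$ steps unless steps are mentioned. The nodes $\nu_t=(h_t,S_t)$ form a Markov chain whose positive transition probabilities are at least $p:=p_0^\ell$. Write $L_t=L(\nu_t)$. A *descendant* of a node is a node reachable from it in this chain.

Suppose round $t$, from $\nu_t$ to $\nu_{t+1}$, has word $w$, and let $B=\mathrm{Post}(S_t,w)$. The round is *marked* if $\bar v(B)=L_t$ and $x_B(S_{t+1})>0$. Given the past, each round is marked with probability at least $p$.

Fix a level $u$.

- A time $T$ is *$u$-anchored* if there is a last marked round $t^\circ<T$, and $L_t=u$ for $t^\circ\le t<T$.
- A *fall* is a time $t$ with $L_t\ge u>L_{t+1}$.
- A *$u$-bet* is a vector $\beta(s)=\mathbb E_s\,\alpha(\text{final state})-u$, arising from a bounded-length strategy of $P'$ that ends by choosing a $\tau$-admissible $\alpha$.

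Every $u$-bet satisfies $\beta\ge-1$. If it lasts at most $T$ steps and $\bar v(B)=u$, then (2) and (L2) give
$$x_B\cdot\beta\le(T+2)\tau.\tag{3}$$

## 5. The key lemma

The lemma says that a strategy of $P$ rarely reaches a profitable bet whose recent past is essentially free of risk, however long it waits.

**Lemma 7.**

**(a)** Given $A,\gamma,c>0$, one can compute $r\in\mathbb N$ and $\zeta\in(0,1]$. Given also an integer $J\ge0$ and $g\in(0,1]$, one can then compute $\tau_0>0$ such that the following holds.

Assume (L1)–(L3) with $\tau\le\tau_0$, and assume that the expected number of falls is at most $A$. Put $\beta(\nu_T)=\mathbb E[L_{T+J}\mid\nu_T]-u$. Call $T$ *good* if:

- it is $u$-anchored and $b:=\beta(\nu_T)\ge g$;
- for every $t\in[T-r,T)$ with $L_t=u$, all descendants of $\nu_t$ up to time $T$ have level at least $u$, and those at time $T$ have $\beta\ge-\zeta b$.

Then $\sum_T\mathbb E[b;\ T\text{ good}]\le\gamma(J+1)$.

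**(b)** Given $\gamma>0$, one can compute $r$ such that the following holds.

Let $V$ be 0-excessive, with $\tau=0$, and let $\beta(h,\cdot)$ be a $u$-bet for each $h$. Declare some nodes *sound*, in such a way that sound nodes have $L\ge u$ and $\beta\ge0$. Call $T$ *good* if:

- it is $u$-anchored and $\beta(\nu_T)>0$;
- for every $t\le T$, the node $\nu_t$ and all its descendants within $r$ rounds are sound.

Then the expected number of good times is at most $\gamma$.

*Proof.* We treat the two cases together.

In (a), call a node sound if $L\ge u$. Put $\kappa=\max(-\beta,\zeta gp^J)$ on nodes with $\beta<0$, and $\kappa=0$ elsewhere. Then $\kappa(\nu_T)\le\Pr(L_{T+J}<u\mid\nu_T)$. Each $\beta(h,\cdot)$ is a $u$-bet, by (L3).

In (b), put $b=1$, $J=0$ and $A=1$, and let $\kappa$ be the indicator of the unsound nodes.

In both cases $\beta\ge-\kappa$. Assume for a contradiction that $\sum_T\mathbb E[b;\ T\text{ good}]>\gamma(J+1)$.

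**Step 0: blocks.** Choose a rational $\chi\in(0,1]$ with $p^{2\chi}\ge e^{-1/(8D^2)}$. For an integer $m$ put
$$\theta=p^{2\chi m},\qquad \Gamma=n\,(m\log_2(1/p)+3)^{n^2}.$$
Fix $m$ so large that
$$256\,n\,\Gamma^2(1-p)^{\chi m}\le1/8.\tag{4}$$
The *type* of an $m$-round word $w$ is $M_w$ with its positive entries rounded down to powers of 2. There are at most $\Gamma$ pairs of a type and a state.

For a good time $T$, cut $[t^\circ,T]$ into blocks, numbered backwards. Put $k=\lceil(T-t^\circ)/m\rceil$, $t_j=T-jm$ for $0\le j<k$, and $t_k=t^\circ$. Block $j$ runs from $t_j$ to $t_{j-1}$. Blocks $1,\dots,k-1$ are *full* and contain no marked round. We use the following notation.

- $s_j=S_{t_j}$.
- $M_j$ is the matrix of the word of block $j$, and $\mu_j=M_j(s_j,s_{j-1})$.
- $R_j$ is the set of states $q$ such that $(h_{t_j},q)$ has an unsound descendant at time $t_{j-1}$.
- $\kappa_j=\mathbf 1_{R_j}$ for $j\ge1$, and $\kappa_0=\kappa(h_T,\cdot)$.
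- For $j<k$, $\pi_j$ is the probability, given $\nu_{t_j}$, that the next $m$ rounds are unmarked and have the type and end state actually observed. Thus $p^m\le\pi_j\le(1-p)^m$. Put $\pi_k=1$.

**Step 1: choosing a trajectory.** For $1\le j\le k$ define
$$X_j=\sum_{i=0}^{j}\frac{(M_j\cdots M_{i+1}\kappa_i)(s_j)}{\mu_j\cdots\mu_{i+1}\;\pi_i\cdots\pi_1\;b}.$$
We bound $\sum_T\mathbb E[bX_j;\ T\text{ good},\ j\le k]$. Fix $i$, the length of block $j$, and whether $j=k$. There are at most $2m(j+1)$ choices.

Of the goodness conditions, retain only that the full blocks among $1,\dots,i$ are unmarked, together with an event $\mathcal E$. In (a), $\mathcal E$ is $\{L_{t_j}=u\}$. In (b), it says that all nodes up to time $t_j$ are sound.

Integrate out blocks $1,\dots,i$ in turn. For a full block $h$, the conditional expectation of $\mathbf 1\{\text{unmarked}\}/\pi_h$ is at most $\Gamma$. In blocks $i+1,\dots,j$, the factors $\mu$ cancel the transition probabilities, and there are $n^{j-i}$ choices of endpoints. So the expectation of the $i$-th term is at most
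$$\Gamma^j\,\mathbb E[\kappa_i(S_{t_i});\ \mathcal E].$$

In (a), this last expectation is at most $p^{-m}$ times the probability of a fall between $t_j$ and $T+J$. In (b), it is at most $p^{-m}$ times the probability that the first unsound node occurs in $(t_j,T]$. Summing over $T$,
$$\sum_T\mathbb E[bX_j;\ T\text{ good},\,j\le k]\le2m(j+1)\Gamma^jp^{-m}(jm+J)A\le K_1(J+1)(2\Gamma)^j,$$
where $K_1$ is computable from $A$.

Multiply by $(4\Gamma)^{-j}$ and sum over $j$. By our assumption, some trajectory with a good time $T$ satisfies
$$X_j\le K_2(4\Gamma)^j\quad(1\le j\le k),\qquad K_2=\max(1,K_1/\gamma).\tag{5}$$
Fix this trajectory.

**Step 2: an exponential margin.** A pair $(q,q')$ is *crossing* in block $j$ if $M_j(q,s_{j-1})>0$ and $M_j(s_j,q')>0$. Otherwise it is *apart*.

The following recursion will bound the losses of the strategy built in Step 4. Start from $\omega_0=1/b$ and $\varphi_0=\kappa_0/b$. With $\max\emptyset=0$, put
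$$
\begin{aligned}
\omega_j&=2\omega_{j-1}/\pi_j,\\
\varphi_j(q)&=\begin{cases}\omega_j,&q\in R_j,\\[2pt] \displaystyle\max_{q':\,(q,q')\text{ apart}}16n\theta\,\frac{M_j(q,q')}{\mu_j}\,\varphi_{j-1}(q'),&q\notin R_j,\end{cases}\\
\rho_j&=\max\{\varphi_{j-1}(q'):M_j(s_j,q')>0\}.
\end{aligned}\tag{6}
$$

Suppose $\rho_j>0$. It is attained by a path that leaves $s_j$ in block $j$, is apart for the next $d=j-1-i$ blocks, and ends at time $t_i$ in a state where $\kappa_i>0$. Thus $\rho_j=(16n\theta)^d2^iZ$. Here $Z$ is the product of the $d$ ratios $M_h(\cdot,\cdot)/\mu_h$ along the path, multiplied by $\kappa_i(\text{end})/(b\pi_1\cdots\pi_i)$.

The path contributes at least $p^mZ$ to $X_j$. So (5) gives
$$Z\le\bar Z:=K_2p^{-m}(4\Gamma)^j.$$
If $i\ge1$, then also $Z\ge p^{md}(1-p)^{-mi}$. Hence $p^{md}\le\bar Z(1-p)^{mi}$, and this holds trivially for $i=0$. Since $p\le1-p$,
$$\theta^d=p^{\chi md}\,p^{\chi md}\le\bar Z\,(1-p)^{\chi m(j-1)}.$$
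By (4),
$$\rho_j\le(16n)^j\bar Z^2(1-p)^{\chi m(j-1)}\le K_3\,8^{-j},$$
where $K_3$ is computable from $A$ and $\gamma$. Similarly, $s_j\in R_j$ would give $X_j\ge(1-p)^{-m(j-1)}$, and hence $1\le K_38^{-j}$.

Put $\bar\rho=c\,\theta p^{2m}/8$. Choose $I$ with $2^I>K_3$ and $I\ge I_0$, where $I_0$ comes from Lemma 5 for the parameters in Step 3. In (a), also require $2^{1-I}\le\bar\rho$. Set
$$r=Im,\qquad\zeta=(64np^{-m})^{-I}.$$

For $j\le I$, goodness implies that no path from $\nu_{t_j}$ meets a set $R_i$. In (b), this gives $\rho_j=0$. In (a), such paths end where $\kappa_0\le\zeta b$, so $\rho_j\le4^{-I}$. Altogether,
$$s_j\notin R_j\quad\text{and}\quad\rho_j\le4^{-\max(j,I)}\qquad(1\le j\le k).$$

**Step 3: shortening.** Add a coordinate $\rho^*_0=0$, $\rho^*_j=\max(\rho^*_{j-1}/4,\rho_j)$. Then $\rho^*_j\le4^{-\max(j,I)}$. After taking binary logarithms, each block acts on $(\varphi,\omega,\rho^*)$ by a max-plus matrix. Its finite entries are bounded in terms of $n,m,p,\theta$.

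Regard the blocks as letters. Let $\psi$ record the pattern of finite entries and a pair of endpoints. The pair is $(s_j,s_{j-1})$ for $j<k$, and $(\diamond,s_{k-1})$ for block $k$, where $\diamond$ is a new symbol. Pairs multiply by $(s,s')(s',s'')=(s,s'')$, and all other products are zero.

Apply Lemma 5 to the word (block $k$)$\cdots$(block 1). The new word consists of the original block $k$, followed by full blocks with matching endpoints, ending at $s_0$. Renumber its blocks $k,\dots,1$ and recompute (6).

Put $\lambda_0=\beta(\nu_T)/b$. We obtain
$$\sum_j\rho_j\le\lambda_0\bar\rho.\tag{7}$$
In (a), this holds because $\lambda_0=1$ and the sum is at most $I4^{-I}+2^{-I}\le2^{1-I}$. The new $k$ is computably bounded, since the nonzero initial coordinates lie in $[\zeta gp^J,1/g]$. In (b), it holds once $I'$ is large enough.

**Step 4: playing the new word in $P'$.** Each full block $j$ remembers the history $h$ at which it originally began. It defines the following procedure.

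1. Run $\sigma$ for $m$ rounds as if the history were $h$, obtaining a word $w$. To *quit* means to stop and choose $L(hw,\cdot)$.
2. Quit unless $w$ has the type of block $j$.
3. Let $C_i$ be the set of states occupied at step $i$ by some path along $w$ from $s_j$ to $s_{j-1}$. If the average of $\mathrm{est}_{a_i,z_i,C_i}(y_i)$ over the $m\ell$ steps is below $1/2$, quit with probability $1-\theta$.
4. Continue with probability $\pi_j/\sum_{w'}M_{w'}(s_j,s_{j-1})$, and otherwise quit. The sum is over the continuations of $h$ under $\sigma$ that have this type. It is at least $\pi_j$.

Let $G_j(q,q')$ be the probability, starting from $q$, of continuing in state $q'$.

A path from $s_j$ to $s_{j-1}$ lies in every $C_i$. A path between an apart pair lies in none. By Hoeffding's inequality, the former survives item 3 with probability at least $1-\theta\ge1/2$, and the latter with probability at most $2\theta$. Every path survives with probability at least $\theta$.

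Matrices of the same type agree entrywise within a factor 2. Without item 3, $G_j$ would therefore be within a factor 4 of $\pi_jM_j/\mu_j$, with $(s_j,s_{j-1})$-entry exactly $\pi_j$. Write $\pi'_j=G_j(s_j,s_{j-1})$ and $K_4=4/(\theta p^{2m})$. We get
$$
\begin{aligned}
&\pi_j/2\le\pi'_j\le\pi_j,\\
&G_j(q,q')\le16\theta\,\pi'_jM_j(q,q')/\mu_j&&\text{if $(q,q')$ is apart},\\
&G_j(q,s_{j-1})\ge1/K_4&&\text{if some $(q,q')$ is crossing}.
\end{aligned}\tag{8}
$$

Let $\beta_0=\beta(h_T,\cdot)$. Let $\beta_j$ be the bet that runs procedure $j$ and, if it continues, plays $\beta_{j-1}$. Put $\lambda_j=\lambda_{j-1}-K_4\rho_j$. By (7), $\lambda_j\ge\lambda_0/2$. We claim that
$$\beta_j\ge b\,\pi'_1\cdots\pi'_j\,(\lambda_j\mathbf 1_{s_j}-\varphi_j)\qquad(0\le j<k).\tag{9}$$

For $j=0$, this follows from $\beta\ge-\kappa$. Let $j\ge1$. If $q\in R_j$, then $q\ne s_j$, and the right side at $q$ is at most $-1$.

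If $q\notin R_j$, quitting pays at least $u$, so $\beta_j(q)\ge(G_j\beta_{j-1})(q)$. Split the successors of $q$ into crossing and apart ones. Since $G_j$ is substochastic, (8) gives
$$(G_j\varphi_{j-1})(q)\le K_4\rho_j\,G_j(q,s_{j-1})+\pi'_j\varphi_j(q).$$
Together with $G_j(q,s_{j-1})\ge\pi'_j\mathbf 1_{s_j}(q)$, this proves (9) by induction.

Finally, let $B$ be the set belonging to the marked round that begins block $k$. Then $\bar v(B)=u$. Start from $x_B$ and run $\sigma$ through the rest of that block. If the word agrees with that of the block, play $\beta_{k-1}$. Otherwise quit.

Quitting pays at least $u$, because $s_k\notin R_k$. The continuing mass totals at most 1, is supported where $M_k(s_k,\cdot)>0$, and gives at least $cp^m$ to $s_{k-1}$. By (7) and (9), this bet earns from $x_B$ at least
$$b\,\pi'_1\cdots\pi'_{k-1}\,(\lambda_0cp^m/2-\rho_k)\ \ge\ \beta(\nu_T)\,(p^m/2)^{k-1}\,cp^m/4\ >0.$$

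In (b), this contradicts (3) with $\tau=0$. In (a), we have $\beta(\nu_T)\ge g$, and both $k$ and the duration of the bet are computably bounded. So it contradicts (3) once $\tau_0$ is small enough. ∎

## 6. A small residual certifies an upper bound

Let $\mathcal W$ be a family of subsets of $S$. A play under $\sigma$ *settles in $\mathcal W$* if, for all large $t$, we have $\mathrm{Post}(S_t,w)\in\mathcal W$ for every one-round word $w$ possible from $\nu_t$.

**Proposition 8.** Given $\varepsilon\in(0,1]$, one can compute $\xi>0$ with the following property. Let $V$ be $\xi$-excessive, with $V(x)\ge x(B)$ for all $x$ and all $B\in\mathcal W$. Then for every pure strategy of $P$ and every initial belief $x_0$,
$$\Pr(\text{the play settles in }\mathcal W)\le V(x_0)+4\varepsilon.$$

*Proof.* The argument imposes finitely many upper bounds on $\tau$, each computable from $c$ and $\varepsilon$. Their minimum defines $\tau(c)$, and Lemma 6 supplies $\xi$.

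**Step 1: the level changes boundedly often in expectation.** A *sojourn* is a maximal interval on which $L_t$ is constant. Let $N_u$ be the expected number of sojourns at level $u$. Suppose inductively that $\sum_{u'<u}N_{u'}\le A$, with $A\ge1$ computable. Then the expected number of falls is at most $A$.

Apply Lemma 7(a) with $J=0$ and $g=\gamma=c$. The expected number of good times is at most 1.

In expectation, at least $pN_u$ sojourns at $u$ begin with a marked round. Such a sojourn lasts forever, ends in a fall, or ends at a $u$-anchored time $T$ with $L_T\ge u+c$.

If that $T$ is not good, then for some $t\in[T-r,T)$ a fall is possible within $r$ rounds of $\nu_t$. A possible fall has probability at least $p^r$, so the expected number of such $t$ is at most $rp^{-r}A$. Therefore
$$pN_u\le1+A+1+r^2p^{-r}A.$$
There are at most $2^n$ levels. So the expected total number of sojourns is at most a computable $N=N(c)\ge1$. In particular, $L_t$ is almost surely eventually equal to a limit $L_\infty$.

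**Step 2: the total drift is small.** Take $r,\zeta$ from Lemma 7(a) with $A=N$ and $\gamma=\varepsilon/2^n$. For $J\ge1$ put
$$b_T=\mathbb E[L_{T+J}\mid\nu_T]-L_T,\qquad Z_J=\sum_{T\ge0}\mathbb E\,b_T^+\le JN,\qquad g=\varepsilon p^J/N.$$
Times that are good for $u=L_T$ contribute at most $\varepsilon(J+1)$ to $Z_J$. Every other time with $b_T>0$ falls under one of four cases.

1. *No round of the current sojourn before $T$ is marked.* The expected number of such times is at most $N/p$.

2. *$b_T<g$.* As $b_T>0$, a level change within $J$ rounds has probability at least $p^J$. These times contribute at most $g\,p^{-J}JN=\varepsilon J$.

3. *For some $t\in[T-r,T)$, a level change is possible within $r$ rounds of $\nu_t$.* The expected number of such times is at most $r^2p^{-r}N$.

4. *For some $t=T-i$ with $1\le i\le r$ and $L_t=L_T$, the node $\nu_t$ has a descendant at time $T$ with $\beta<-\zeta b_T$.*

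To bound case 4, put $X=\mathbb E[L_{t+i+J}\mid\nu_{t+i}]-L_t$ and
$$\Delta_{t,i}=\mathbb E[X^+\mid\nu_t]-\big(\mathbb E[X\mid\nu_t]\big)^+=\min\big(\mathbb E[X^+\mid\nu_t],\ \mathbb E[X^-\mid\nu_t]\big).$$
In case 4 we have $\Delta_{t,i}\ge\zeta p^rb_T$. Since $\sum_t\mathbb E|L_{t+i}-L_t|\le iN$,
$$\sum_t\mathbb E\,\Delta_{t,i}\le(Z_J+iN)-Z_{J+i}\le2iN.$$
So case 4 contributes at most $2r^2N/(\zeta p^r)$.

Thus $Z_J\le2\varepsilon J+K$, where $K$ is computable and independent of $J$. Fix $J\ge K/\varepsilon$. Telescoping, followed by (2) and (L3), gives
$$3\varepsilon J\ \ge\ Z_J\ \ge\ J\,\mathbb EL_\infty-\sum_{T<J}\mathbb EL_T\ \ge\ J\big(\mathbb EL_\infty-V(x_0)-(J\ell+1)\tau\big).$$
On plays that settle in $\mathcal W$, we have $L_\infty\ge1-\tau$. Requiring $(J\ell+2)\tau\le\varepsilon$ finishes the proof. ∎

For reachability this already suffices: take $\mathcal W$ to consist of the target sink alone. For parity we must also find suitable winning sets.

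## 7. A computable gap below value 1

Fix $F\subseteq S$, and let $N_F$ be the number of steps that end in $F$. The Büchi objective is $N_F=\infty$. Define
$$e(B)=\inf_\sigma\max_{s\in B}\mathbb E_s^\sigma\,2^{-N_F},\qquad e(\emptyset)=0,$$
where $\sigma$ ranges over pure strategies of $P$.

**Proposition 9.** One can compute $\varepsilon_0>0$ such that, if $e(B)<\varepsilon_0$, then the Büchi objective has value 1 in $P'$ from every belief on $B$.

*Proof.* Take $r$ from Lemma 7(b) with $\gamma=p/4$, and put $K=(r+1)\ell$. Choose $\delta>0$ with
$$2^\ell\delta\big((2/p_0)^K+1\big)\le p/2,$$
and put $\varepsilon_0=\delta^{2^n+1}$. For some $d=\delta^j$ with $0\le j\le2^n$, no value $e(B)$ lies in $[\delta d,d)$. Let
$$\mathcal W=\{B:e(B)<d\}=\{B:e(B)<\delta d\}.$$
This family is closed under subsets. We prove the conclusion for all its members.

For a pure $\sigma$, let $e(h,s)$ be the expectation of $2^{-N_F}$ when $\sigma$ is continued after $h$ from $s$. Then $B_h=\{s:e(h,s)<d\}$ belongs to $\mathcal W$. In one step, $e(h,s)$ grows by a factor at most $2/p_0$. Hence every $B\in\mathcal W$ has a *safe action*, all of whose successor sets are in $\mathcal W$.

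A *plan* is a bounded-length strategy of $P'$ that ends by claiming a set $C\in\mathcal W$. Its *risk* is the probability of ending outside $C$. Its *gain* is the probability of ending in $C\cap F$.

**Step 1.** *From the uniform belief on any nonempty $B\in\mathcal W$, there are plans with positive gain and arbitrarily small ratio risk/gain.*

Fix $\eta\in(0,1)$. Let claiming $C$ pay $(1-\eta)\mathbf 1_C+\eta\mathbf 1_{C\cap F}$, and let $V$ be the supremum of the payoff over plans. Then $V$ is 0-excessive, and $v\ge u:=1-\eta$ on $\mathcal W$. It suffices to show $v(B)>u$, since this yields a plan with $(1-\eta)\,\text{risk}<\eta\,\text{gain}$.

Suppose $v(B)=u$, and take $\sigma$ witnessing $e(B)<\delta d$. Call a node sound if $e<d$ there and at all its successors within $\ell$ steps. Sound nodes have $L\ge u$, and the initial nodes in $B$ are sound. By (L2) and (L3), one of them has level exactly $u$. Start there.

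Let $\beta(h,\cdot)$ be the average of two bets. The first is $L(h,\cdot)-u$. The second follows $\sigma$ for a uniformly random number of steps in $\{1,\dots,\ell\}$, reaching a history $h'$, and claims $B_{h'}$. At a sound node, $\beta\ge0$. The inequality is strict if $L>u$, or if $F$ can be entered in the next round.

Let $T^*\ge1$ be the first positive time from which $F$ can be entered in the next round. Up to $T^*$ there are at most $\ell$ visits to $F$. So $\Pr(T^*=\infty)\le2^\ell\delta$. Doob's inequality for the martingale of conditional expectations of $2^{-N_F}$ gives
$$\Pr\big(e(\nu_t)\ge d\,(p_0/2)^K\text{ for some }t\le T^*\big)\le2^\ell\delta\,(2/p_0)^K.$$

With probability at least $p/2$, neither event occurs and round 0 is marked. In that case the first $T\ge1$ with $\beta(\nu_T)>0$ satisfies $T\le T^*$, all earlier levels equal $u$, and $T$ is good. This contradicts Lemma 7(b).

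**Step 2.** *For $s\in B\in\mathcal W$ and $\varepsilon>0$, some plan of at least one step has gain $g_{s,B}>0$ from $s$, and risk at most $\varepsilon g_{s,B}$ from every state of $B$.*

We use the standard merging argument for filters (see [9] and its references). Play safe actions from $B$, and let $B_t\in\mathcal W$ be the successor set after $t$ steps. Let $o_t$ be everything observed by then except the last hint. Let $x_t$ and $x'_t$ be the posteriors given $o_t$, for the priors $\mathbf 1_s$ and uniform on $B$ respectively.

Since $\Pr_s\le n\Pr_{\rm unif}$, the relative entropy of the two observation processes is at most $\log n$. By the chain rule, the expected relative entropies between the two predictions of the $t$-th hint are summable. Pinsker's inequality and linear independence give $\mathbb E_s|x_t-x'_t|\to0$.

Also, $\Pr_{\rm unif}(o_t)\le2\Pr_s(o_t)$ holds with $\Pr_s$-probability at least $1/2$. So along a subsequence we can choose histories $o_t$ satisfying this inequality for which $x_t$ and $x'_t$ have a common limit $x^*$. Its support $C$ lies in $B_t$ for large $t$, so $C\in\mathcal W$.

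Now play $t$ safe steps. If $o_t$ is observed, run a plan from Step 1 for $C$. Otherwise claim $B_t$. The gain from $s$ is at least
$$\textstyle\Pr_s(o_t)\,\min_Cx_t\cdot\text{gain}_C,$$
and the risk from any state of $B$ is at most
$$\textstyle 2n\Pr_s(o_t)\,\big(x'_t(S\setminus C)+n\,\text{risk}_C\big).$$
First make $\text{risk}_C/\text{gain}_C$ small, and then take $t$ large.

**Step 3.** Choose $g\le\min g_{s,B}/n$ with $1/g$ a positive integer. From a claimed set $B$, run the plan for $(s,B)$ with probability $g/g_{s,B}$, for each $s\in B$. With the remaining probability, take one safe step and claim the successor set. From every state of $B$, this has gain at least $g$ and risk at most $n\varepsilon g$.

A *phase* repeats this $1/g$ times. It makes a false claim with probability at most $n\varepsilon$. With probability at least $1/2$, it visits $F$ or makes a false claim.

Run successive phases with parameters $\varepsilon/2,\varepsilon/4,\dots$. With probability at least $1-n\varepsilon$, no claim is ever false. On that event, $F$ is almost surely visited infinitely often. ∎

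**Corollary 10.** There is a terminating test which, given $P\prec P'$, $F$ and a nonempty $B$, accepts if the Büchi value from the uniform belief on $B$ is 1 in $P$. It accepts only if the value is 1 in $P'$ from every belief on $B$.

*Proof.* Take $P\prec P''\prec P'$, and take $\varepsilon_0$ for the pair $P''\prec P'$. As in [12], redirect half of every transition into $F$ to a target sink. The probability of reaching that sink is $1-\mathbb E\,2^{-N_F}$.

Run value iteration $V_{j+1}=\max(V_j,\mathcal BV_j)$ in the modified $P''$, starting from $V_0(x)=x(\text{sink})$. The $V_j$ are rational polyhedral functions. They increase with $j$ and are 1-Lipschitz, so they converge uniformly on beliefs. For any $\xi>0$, linear programming therefore finds a $\xi$-excessive iterate.

Put $\varepsilon=\varepsilon_0/(2n)$. By Proposition 8 for $P\prec P''$, we obtain a number $\hat v$ that is at least the reachability value in $P$ minus $\varepsilon$, and at most the reachability value in $P''$. Accept if $\hat v\ge1-\varepsilon$.

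Büchi value 1 in $P$ forces acceptance. Acceptance implies $e(B)<\varepsilon_0$ in $P''$, so Proposition 9 applies. ∎

## 8. Proofs of the theorems

### Theorem 2

As in [4], we reduce parity to reaching winning beliefs. For each even priority $k$, let $\Phi_k$ be the event that all future priorities are at least $k$ and that $k$ occurs infinitely often. After redirecting transitions into smaller priorities to a sink, $\Phi_k$ is a Büchi objective.

Let $\mathcal W$ consist of $\emptyset$ and the sets $B\subseteq S$ accepted by Corollary 10 for some $\Phi_k$. Every belief on a set in $\mathcal W$ has parity value 1 in $P'$.

*Under any pure strategy of $P$, almost every winning play settles in $\mathcal W$.* To see this, choose $d>0$ such that, for every $k$ and $B$, the $\Phi_k$-value in $P$ from the uniform belief on $B$ is either 1 or below $1-d$. By Lévy's zero–one law, on almost every winning play there is a $k$ with $\Pr(\Phi_k\mid\nu_t)\to1$.

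Suppose this probability exceeds $1-pd$, and let $w$ be a possible word of the next round. The continuation after $w$ then fails with probability less than $d$ from every state of $\mathrm{Post}(S_t,w)$. So that set has value 1 and belongs to $\mathcal W$.

**(a)** Run value iteration in $P'$ from $V_0(x)=\max_{B\in\mathcal W}x(B)$, until $V_j$ is $\xi$-excessive. With $x_0$ the initial belief, Proposition 8 gives
$$\mathrm{val}(P)\le V_j(x_0)+4\varepsilon.$$
Also $V_j(x_0)\le\mathrm{val}(P')$: follow the finite strategy attaining $V_j(x_0)$, and then play almost optimally from the set it chooses. Rescale $\varepsilon$.

**(b)** Take $P\prec P''\prec P'$, and compute $\mathcal W$ for the pair $P\prec P''$. For each $B\in\mathcal W$, add an action that leads to a target sink from $B$ and to a losing sink from elsewhere.

If $\mathrm{val}(P)=1$, the proof of (a), applied for every $\varepsilon$, shows that this reachability problem has value 1 in $P''$. If it has value 1 in $P'$, then $\mathrm{val}(P')=1$.

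Apply Corollary 10 to this problem for $P''\prec P'$, with $F$ the target sink and $B$ the support of $x_0$. Having value 1 depends only on the support of the initial belief. So acceptance proves $\mathrm{val}(P')=1$, and rejection proves $\mathrm{val}(P)<1$. ∎

### Theorem 1

Abbreviate $\mathrm{val}(P[O])$ to $\mathrm{val}(O)$. For $O,O'\in\mathcal O$, write $O\prec O'$ if $O=O'G$ for a strictly positive stochastic matrix $G$. This relation is transitive and implies $\mathrm{val}(O)\le\mathrm{val}(O')$. For rational sensors $G$ can be chosen rational, and then $P[O]\prec P[O']$ by Section 2.

The relation is open. Indeed, suppose $G_0$ witnesses it for one pair. For a nearby pair $(O,O')$, take
$$G=G_0+(O')^\dagger(O-O'G_0),$$
where $(O')^\dagger$ is the Moore–Penrose right inverse. Then $O'G=O$, the rows of $G$ sum to 1, and $G$ is positive.

The ray from $U$ through $O$ consists of the sensors $O_t=(1-t)O+tU$ with $t<1$. Within $\mathcal O$, we have $O_t\prec O_{t'}$ whenever $t>t'$. By openness, every neighbourhood of $O$ contains a chain
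$$O^1\prec O^2\prec O\prec O^3\prec O^4$$
with all $O^i$ rational. Such chains can be enumerated from approximations of $O$: search for a rational box around $O$ on which the relations hold, using decidability of the theory of the reals.

**(a)** For each chain, apply Theorem 2(a) to $(O^1,O^2)$ and to $(O^3,O^4)$. This gives numbers $v_-,v_+$ with
$$\mathrm{val}(O^1)-\varepsilon\le v_-\le\mathrm{val}(O)\le v_++\varepsilon\le\mathrm{val}(O^4)+\varepsilon.$$
Stop when $v_+-v_-\le2\varepsilon$. Then $v_-$ is within $3\varepsilon$ of $\mathrm{val}(O)$. At a continuity point, this eventually happens.

**(b)** Apply Theorem 2(b) to the same pairs. Stop on obtaining "$\mathrm{val}(O^2)=1$" or "$\mathrm{val}(O^3)<1$". Either statement settles the question. Away from the boundary of $\{\mathrm{val}=1\}$, a sufficiently close chain forces one of them.

**The exceptional sets.** For small $t>0$, the set $\{O':O_t\prec O'\prec O_{-t}\}$ is a neighbourhood of $O$. So continuity along the ray implies continuity in $\mathcal O$. The value is monotone along each ray, so each ray contains at most countably many discontinuities.

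Next, suppose $O\prec O'$ and $O$ is on the boundary of $\{\mathrm{val}=1\}$. By openness of $\prec$, the sensor $O'$ is in the interior of that set. So each ray contains at most one boundary point.

Both exceptional sets are countable unions of closed sets. Polar coordinates about $U$ show that they are null. Closed null sets are nowhere dense, so both are also meagre. ∎

### Theorem 3

Take a probabilistic automaton with state set $Q$, initial state $q_0$, and acceptance probabilities $\mathrm{acc}(w)$. Its value $v=\sup_w\mathrm{acc}(w)$ cannot be approximated [1].

Build $P$ with a single signal and states $Q\cup\{\mathsf{ref},\mathsf{idle},\top,\bot\}$. It starts in $\mathsf{idle}$. The states $\top$ and $\bot$ are absorbing, and $\top$ is the target. On the other states, the actions are as follows.

- *Reset* leads to $q_0$ or $\mathsf{ref}$, each with probability $1/2$.
- A *letter* fixes $\mathsf{ref}$ and $\mathsf{idle}$. From $Q$, it follows the automaton with probability $1/2$, and otherwise leads to $\mathsf{idle}$.
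- *Commit* sends accepting states to $\top$ and $\mathsf{ref}$ to $\bot$. Elsewhere it acts as reset.

Let $Y=S\cup\{\star\}$. Put $O(s,\star)=1/2$ for $s\in Q$, and $O(s,\star)=1/4$ otherwise. For $y\in S$ put
$$O(s,y)=(1-O(s,\star))\,\frac{1+\mathbf 1\{y=s\}}{n+1}.$$
Then $O\in\mathcal O$. For $q\in Q$ we have $O(q,y)\le2\,O(\mathsf{ref},y)$, with equality at $y=\star$.

Consider any observed history, and let $w$ be the word played since the last reset or commit. The unnormalized mass on accepting states is at most $2\,\mathrm{acc}(w)$ times the mass on $\mathsf{ref}$. Equality holds if all $|w|+1$ signals from that reset or commit onward were $\star$. So every strategy satisfies $\Pr(\top)\le2v\Pr(\bot)$.

Conversely, repeat the following: reset, play $w$, and commit if all these signals were $\star$. This strategy is absorbed almost surely, with $\Pr(\top)=2\,\mathrm{acc}(w)\Pr(\bot)$. Hence
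$$\mathrm{val}(P[O])=\frac{2v}{1+2v},$$
and approximating this value would approximate $v$. ∎

## References

1. O. Madani, S. Hanks, A. Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. *Artificial Intelligence* 147 (2003).
2. H. Gimbert, Y. Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. ICALP 2010.
3. M. Belly, N. Fijalkow, H. Gimbert, F. Horn, G. A. Pérez, P. Vandenhove. Revelations: a decidable class of POMDPs with omega-regular objectives. AAAI 2025.
4. A. Asadi, K. Chatterjee, D. Lurie, R. Saona. Revealing POMDPs: qualitative and quantitative analysis for parity objectives. arXiv:2511.13134.
5. A. Asadi, K. Chatterjee, D. Lurie. The complexity of approximating the value in revealing POMDPs with long-run average objectives. arXiv:2609.01099.
6. N. Fijalkow, A. Ghosh, R. Kniazev, G. A. Pérez, P. Vandenhove. Approximating the reachability value of posterior-deterministic POMDPs. arXiv:2602.07473.
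7. B. Bordais, J.-F. Raskin. Multi-environment MDPs with prior and universal semantics. arXiv:2602.10938.
8. K. Chatterjee, D. Lurie, R. Saona, B. Ziliotto. Approximating the uniform value in hidden stochastic games with Doeblin condition. arXiv:2602.06480.
9. N. Golowich, A. Moitra, D. Rohatgi. Planning in observable POMDPs in quasipolynomial time. arXiv:2201.04735.
10. I. Simon. Factorization forests of finite height. *Theoretical Computer Science* 72 (1990).
11. T. Colcombet, L. Daviaud. Approximate comparison of functions computed by distance automata. *Theory of Computing Systems* 58 (2016).
12. E. M. Hahn, M. Perez, S. Schewe, F. Somenzi, A. Trivedi, D. Wojtczak. Omega-regular objectives in model-free reinforcement learning. TACAS 2019.
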